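\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Homomorphisms of the graphs of non-degenerate linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 51M35, 94B27}
\keywords{linear code, Grassmann graph, graph homomorphism, pseudo-core}

\begin{abstract}
Let $\Gamma(n,k)_q$, $1<k<n-1$, be the graph of non-degenerate linear $[n,k]_q$ codes. We determine its homomorphisms, injective or not, to all Grassmann graphs over $\F_q$. If $(q,k)\ne(2,2)$, such a homomorphism either has its image in a clique or is induced, up to duality, by a semilinear injection. For $q=k=2$ we list the exceptions. It follows that $\Gamma(n,k)_q$ is a pseudo-core unless $(n,k,q)=(4,2,2)$. For arbitrary fields we describe all embeddings of the graph of non-degenerate subspaces, and of the Grassmann graph itself, in Grassmann graphs. Apart from $\Gamma(n,2)_2$, which can be embedded in other characteristics, they are induced by linear relations.
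\end{abstract}

\maketitle

\section{Introduction}
By Chow's theorem \cite{Chow}, the automorphisms of a Grassmann graph come from semilinear maps and duality. Over the field of $q$ elements, the vertices of this graph are the linear $[n,k]_q$ codes. The non-degenerate codes induce a subgraph $\Gamma(n,k)_q$, whose distances and automorphisms were studied by Kwiatkowski and Pankov \cite{KP1,KP2}.

Pankov \cite{P1} proved that, for $(q,k)\ne(2,2)$, every injective homomorphism of $\Gamma(n,k)_q$ to the ambient Grassmann graph is the restriction of a unique automorphism. For $q=k=2$ he found a counterexample, and he showed in \cite{P2} that it is essentially the only one. In \cite{P3} he reconstructed the Grassmann graph from the graph of non-degenerate subspaces when the field has more than $n-k$ elements.

For Grassmann graphs themselves, Huang, Lv and Wang \cite{HLW} proved that the finite ones are pseudo-cores: every endomorphism is an automorphism or has its image in a clique. Isometric embeddings between Grassmann graphs were found in \cite{KMP,P0}. The classification of non-isometric embeddings was left open in \cite[Chapter 3]{Pbook}, and the problem is recalled in \cite{P1}.

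We remove the injectivity assumption from the theorems of \cite{P1,P2} and allow the target to be any Grassmann graph over the same field. Theorem \ref{th1} gives the answer for all $n,k,q$, and it also contains the pseudo-core theorem of \cite{HLW}. Theorem \ref{th2} allows two arbitrary fields and describes all embeddings. Applied to the Grassmann graph, it answers the question on non-isometric embeddings for commutative fields.

For $k=2$ we use the plan of \cite[Section 5]{P1}: construct a map on points, and present every degenerate line as the intersection of two planes on which this map is under control. For $k\ge3$ a map on points need not exist. There we restrict the homomorphism to the codes containing $(1,\dots,1)$, apply induction, and lift the result by a dimension count.

\section{Results}
Let $V=\F^n$, where $\F$ is a field, and let $1<k<n-1$. Denote by $e_1,\dots,e_n$ the standard basis and by $C_1,\dots,C_n$ the coordinate hyperplanes. Put
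$$p=(1,\dots,1),\qquad P=\sn p,\qquad v_i=p-e_i.$$
The vertices of the {\it Grassmann graph} $\Gamma_k(V)$ are the $k$-dimensional subspaces of $V$, two of them being {\it adjacent} if they meet in dimension $k-1$. A subspace is {\it non-degenerate} if it lies in no $C_i$. The non-degenerate vertices induce a subgraph $\Delta_k(V)$, which is $\Gamma(n,k)_q$ when $\F=\F_q$.

Throughout, $\Gamma$ is one of the graphs $\Delta_k(V)$ and $\Gamma_k(V)$. The target graph is $\Gamma'=\Gamma_{k'}(V')$, where $V'$ is an $n'$-dimensional space over a field $\K$ and $1<k'<n'-1$.

A {\it homomorphism} $f:\Gamma\to\Gamma'$ sends adjacent vertices to adjacent vertices. It is a {\it colouring} if its image is a clique. It is an {\it embedding} if it is an isomorphism onto an induced subgraph. It is a {\it local embedding} if vertices at distance $2$ in $\Gamma$ have distinct non-adjacent images; every embedding is a local embedding. Replacing each $f(X)$ by its annihilator gives a homomorphism $f^*:\Gamma\to\Gamma_{n'-k'}(V'^*)$. A statement holds {\it up to duality} if it holds for $f$ or for $f^*$.

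Suppose first that $\F=\K=\F_q$. We call $f$ {\it standard} if there are a $(k'-k)$-dimensional subspace $S\subset V'$ and a semilinear injection $l:V\to V'/S$ such that $f(X)/S=l(X)$ for every vertex $X$. The same formula defines an isometric embedding of $\Gamma_k(V)$.

Let $H=\sn{v_1,\dots,v_{n-1}}$; this hyperplane does not contain $p$. For $q=k=2$, the injective homomorphism $h:\Gamma(n,2)_2\to\Gamma_2(V)$ constructed in \cite{P1} can be written as
$$h(X)=X\ \text{ if } P\subset X,\qquad h(X)=(X+P)\cap H\ \text{ otherwise}.$$

\begin{theorem}\label{th1}
Let $\F=\K=\F_q$ and let $f:\Gamma\to\Gamma'$ be a homomorphism. Up to duality, one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is a colouring;
\item[(b)] $f$ is standard;
\item[(c)] $\Gamma=\Gamma(n,2)_2$ and $f=sh$, where $s:\Gamma_2(V)\to\Gamma'$ is standard;
\item[(d)] $\Gamma=\Gamma(4,2)_2$, and $f$ is not a colouring but sends $12$ of the $13$ vertices into one clique.
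\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $f$ be a homomorphism of $\Gamma(n,k)_q$ to a Grassmann graph $\Gamma'$ over $\F_q$, and suppose that $f$ is not a colouring.
\begin{enumerate}
\item[(1)] If $(n,k,q)\ne(4,2,2)$, then $f$ is injective. In particular, $\Gamma(n,k)_q$ is a pseudo-core.
\item[(2)] If $(q,k)\ne(2,2)$, then $f$ has a unique extension to a homomorphism $\Gamma_k(V)\to\Gamma'$. This extension is an isometric embedding, and it is an automorphism if $\Gamma'=\Gamma_k(V)$.
\end{enumerate}
\end{cor}

For $\Gamma'=\Gamma_k(V)$ the cliques are too small for a map of type (a) or (d) to be injective, so we recover the theorems of \cite{P1,P2}. An endomorphism of $\Gamma(4,2)_2$ of type (d) is given at the end of Section 7.

Now let $\F$ and $\K$ be arbitrary. Given a field embedding $\sigma:\F\to\K$, we write $U_\K=\K\otimes_\sigma U$ for subspaces $U\subset V$. We say that $f$ is {\it induced by a linear relation} if there are such a $\sigma$, a $\K$-space $R$ and linear maps
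$$\pi:R\to V_\K,\qquad \rho:R\to V'$$
such that, for every vertex $X$,
\begin{equation}\label{rel}
\pi(R)+X_\K=V_\K,\qquad \rho\text{ maps }\pi^{-1}(X_\K)\text{ isomorphically onto }f(X).
\end{equation}
Then $\dim R=k'+n-k$. If $N=\pi(R)$ and $S=\rho(\ker\pi)$, then $l=\rho\pi^{-1}$ is a linear map $N\to V'/S$ and
$$f(X)/S=l(N\cap X_\K).$$
Maps induced by semilinear maps $V\to V'/S$ correspond to $N=V_\K$.

The zero sets of the three non-zero vectors in a vertex of $\Gamma(n,2)_2$ form a partition $\{\alpha,\beta,\gamma\}$ of $\{1,\dots,n\}$ with at most one empty part. We identify vertices with these partitions. Two of them are adjacent when they share a part, possibly the empty one.

\begin{theorem}\label{th2}
Let $f:\Gamma\to\Gamma'$ be a local embedding. Up to duality, the following holds.
\begin{enumerate}
\item[(1)] If $\Gamma\ne\Gamma(n,2)_2$, then $f$ is induced by a linear relation. In particular, $\F$ is isomorphic to a subfield of $\K$.
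\item[(2)] If $\Gamma=\Gamma(n,2)_2$, there are a $(k'-2)$-dimensional subspace $S\subset V'$ and vectors $t,y_1,\dots,y_n\in V'/S$ with $3t+y_1+\dots+y_n=0$ such that
$$f(\{\alpha,\beta,\gamma\})/S=\sn{u(\alpha),u(\beta),u(\gamma)},\quad\text{where }u(\alpha)=t+\sum_{i\in\alpha}y_i.$$
\end{enumerate}
\end{theorem}

\begin{rem}
The case $N\ne V_\K$ occurs: every Grassmann graph has an embedding in some $\Gamma_2(\K^4)$. Let $\K$ be generated over $\F$ by the entries of an $n\times n$ matrix of indeterminates. Let $L\subset N$ be spanned by its first $n-k-2$ and $n-k+2$ rows, and put
$$f(X)=((N\cap X_\K)+L)/L\subset N/L.$$
The flag $L\subset N$ satisfies every non-empty Zariski open condition defined over $\F$. Hence $N+B_\K=V_\K$ if $\dim B\ge k-2$, and $L\cap U_\K=0$ if $\dim U\le k+2$. So $f$ is a homomorphism. For distinct non-adjacent $X,X'$, choose $2$-dimensional $X_0\subset X$ and $X_0'\subset X'$ meeting $X\cap X'$ trivially. Some subspace of codimension $k-2$ in $V$ cuts $X,X'$ exactly in $X_0,X_0'$, and $X_0+X_0'$ has a complement in it. Thus the open condition $f(X)+f(X')=N/L$ is non-empty, and $f$ is an embedding.
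\end{rem}

\begin{rem}
Part (2) of Theorem \ref{th2} is a true exception. Suppose that $\operatorname{char}\K\ne3$, and in $\K^n$ take $y_i=e_i$ and $t=-\frac13(1,\dots,1)$. The image of $\{\alpha,\beta,\gamma\}$ consists of the vectors taking constant values $a,b,c$ on the parts, with $a+b+c=0$ (the value on an empty part is arbitrary). If two partitions share no part, a vector in both images satisfies either $3a=0$ or $a+2b=2a+b=0$ on the blocks of their common coarsening, so it is zero. Hence $\Gamma(n,2)_2$ has an embedding in $\Gamma_2(\K^n)$.
\end{rem}

\begin{rem}
Neither the common field in Theorem \ref{th1} nor the local embedding hypothesis in Theorem \ref{th2} can be omitted. Let $\F$ be finite and $\K$ infinite. Choose non-adjacent vertices $X,X'$, and a star and a top of $\Gamma'$ meeting in a line (see Section 3). Map the remaining vertices injectively into the line, $X$ into the rest of the star, and $X'$ into the rest of the top. This injective homomorphism is not a colouring. Neither $f$ nor $f^*$ is induced by a linear relation, since by \eqref{rel} such a map sends the vertices in any $(k+1)$-dimensional subspace into a top. We do not classify maps of this kind, which resemble the degenerate maps of matrix geometry \cite{Semrl}. Nor do we decide for which parameters colourings exist.
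\end{rem}

\section{Preliminaries}

\subsection{Maximal cliques in the Grassmann graph}
The maximal cliques of $\Gamma'$ are the {\it stars} $\cS(E)$, formed by the vertices containing a $(k'-1)$-dimensional subspace $E$, and the {\it tops} $\cT(U)$, formed by the vertices lying in a $(k'+1)$-dimensional subspace $U$. Duality exchanges the two types. For $E\subset U$ the set $\cS(E)\cap\cT(U)$ is a {\it line}; over $\F_q$ it has $q+1$ elements. We use the following elementary facts.
\begin{enumerate}
\item[(C1)] Two distinct stars, tops or lines share at most one vertex.
\item[(C2)] If a vertex $X$ lies outside a maximal clique and has neighbours in it, these neighbours form a line. For a star $\cS(E)$ this line is $\cS(E)\cap\cT(E+X)$.
\item[(C3)] A common neighbour of adjacent vertices $X,X'$ contains $X\cap X'$ or lies in $X+X'$.
\end{enumerate}

We also need the Fundamental Theorem of Projective Geometry in the following form \cite{FF,Faure}. Let $V,W$ be vector spaces over fields. An injective map from the points of the projective space of $V$ to those of $W$, which sends lines into lines and whose image is not contained in a line, is induced by a semilinear injection $V\to W$.

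\subsection{Cliques in the graph of non-degenerate subspaces}
To treat both graphs at once, we agree that {\it every subspace counts as non-degenerate when} $\Gamma=\Gamma_k(V)$. Unless another graph is named, a vertex is a vertex of $\Gamma$.

Let $\cP$ be the set of vertices containing $P$, and $\cD$ the set of all other vertices. The graph induced on $\cP$ is $\Gamma_{k-1}(V/P)$. Note that a subspace which contains $v_i$ and does not lie in $C_i$ is non-degenerate. For a $(k-1)$-dimensional subspace $A\subset V$, let $\cS^c(A)$ be the set of vertices containing $A$. The next lemma is essentially known \cite{KP2,P1}.

\begin{lemma}\label{star}
\begin{enumerate}
\item[(1)] If $\F=\F_q$ and $A$ is degenerate and lies in exactly $c$ coordinate hyperplanes, then $|\cS^c(A)|=(q-1)^{c-1}q^{n-k-c+1}$.
\item[(2)] If $|\cS^c(A)|<2$, then $\F=\F_2$ and $A$ is spanned by some of the $e_i$.
\item[(3)] If $|\cS^c(A)|\ge3$, then no $(k+1)$-dimensional subspace contains all elements of $\cS^c(A)$.
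\end{enumerate}
\end{lemma}

\begin{proof}
The $c$ coordinate functionals vanishing on $A$ are independent on $V/A$, which gives (1). If $|\F|\ge3$, the vectors without zero coordinates span $V$. So the elements of $\cS^c(A)$ span $V$ whenever $|\F|\ge3$ or $A$ is non-degenerate, and (2), (3) hold in these cases. Let $\F=\F_2$ and let $A\subset C_i$ be degenerate. Then (2) follows from (1). For any $(k+1)$-dimensional $Y\supset A$, at least one of the three $k$-dimensional subspaces between $A$ and $Y$ lies in $C_i$. This gives (3).
\end{proof}

\begin{lemma}\label{exch}
Let $X\in\cD$ and $y\notin X$, and let $B$ be a proper subspace of $X$ with $p\notin B+\sn y$. Then at least $|\F|^{k-1-\dim B}$ hyperplanes $A$ of $X$ satisfy $B\subset A$ and $p\notin A+\sn y$.
\end{lemma}

\begin{proof}
At most one vector $z\in X$ has the form $p+\lambda y$, and it is not in $B$. If there is no such vector, take any $z\in X\setminus B$. Every hyperplane of $X$ containing $B$ and avoiding $z$ is as required.
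\end{proof}

\section{General lemmas}
In this section $k\ge3$. Call $\cX\subset\cD$ {\it closed} if it contains every $X\in\cD$ having two distinct hyperplanes each of which lies in some element of $\cX$.

\begin{lemma}\label{gen}
There are $X_0,\dots,X_{n-k}\in\cD$, spanning $V$ and having a common $(k-1)$-dimensional subspace $A_0$, such that the only closed set containing all of them is $\cD$.
\end{lemma}

\begin{proof}
Let $W$ be the kernel of a functional taking the value $1$ at $p,e_1,e_2$ and $0$ at $e_3$. Then $v_1,v_2,e_3\in W$ and $p,v_3\notin W$. All vertices in $W$ belong to $\cD$. The subspace $L=\sn{v_1,v_2}$ is non-degenerate and does not contain $e_3$.

Choose a $(k-1)$-dimensional $A_0$ with $L\subset A_0\subset W$ and $e_3\notin A_0$. Let $X_1,\dots,X_{n-k}$ be vertices containing $A_0$ and spanning $W$, and let $X_0=A_0+\sn{v_3}$. If $p\in X_0$, then $e_3=p-v_3\in X_0\cap W=A_0$, which is false. So $X_0\in\cD$.

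Let $\cX$ be a closed set containing all $X_i$. By the definition of a closed set,
\begin{itemize}
\item[$(*)$] if $X,X'\in\cX$ are adjacent, then $\cX$ contains every element of $\cD$ which lies in $X+X'$ and does not contain $X\cap X'$.
\end{itemize}
Call a $(k-1)$-dimensional subspace $A\subset W$ {\it filled} if all vertices between $A$ and $W$ belong to $\cX$.

(1). We show that $A_0$ is filled. As $X_1,\dots,X_{n-k}$ span $W$, it suffices to take distinct $X,X'\in\cX$ between $A_0$ and $W$ and to prove that every vertex $X''$ between $A_0$ and $Y=X+X'$ is in $\cX$. At least four hyperplanes of $Y$ contain $v_1$ but not $v_2$, and at most one of them is degenerate. A non-degenerate one, $U$, belongs to $\cX$ by $(*)$. The hyperplanes $A_0$ and $X''\cap U$ of $X''$ now show that $X''\in\cX$.

(2). Let $A$ be non-degenerate and filled, and let $A'\subset W$ be adjacent to $A$. Consider a vertex $X$ between $A'$ and $W$ with $A\not\subset X$. The subspace $X+A$ is $(k+1)$-dimensional, so it is the sum of two elements of $\cX$ containing $A$. By $(*)$, $X\in\cX$. Thus $A'$ is filled.

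The $(k-1)$-dimensional subspaces between $L$ and $W$ are non-degenerate and form a connected graph, so all of them are filled. Every $(k-1)$-dimensional subspace of $W$ containing $v_1$ is equal or adjacent to one of them. Hence it is filled too. It also lies in some vertex between $L$ and $W$, and so in an element of $\cX$. In particular, all vertices in $W$ containing $v_1$ belong to $\cX$.

(3). Let $X\in\cD$, $v_1\in X$ and $X\not\subset W$. By (2), $X\cap W$ lies in an element of $\cX$. So $X\in\cX$ as soon as $X$ has a neighbour $X'\in\cX$ with $X\cap X'\not\subset W$.

Suppose that $B=X\cap X_0\not\subset W$. We use downward induction on $\dim B$. If $X\ne X_0$, choose $y\in X_0\setminus(X\cup C_1)$; this is possible because $X_0\setminus C_1$ spans $X_0$. Lemma \ref{exch} gives a hyperplane $A\supset B$ of $X$ with $p\notin X'=A+\sn y$. Since $X'$ contains $v_1$ and $y$, it belongs to $\cD$. By induction $X'\in\cX$, and so $X\in\cX$.

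Suppose that $X\cap X_0\subset W$. Then $v_3\notin X$. By Lemma \ref{exch}, at least two hyperplanes $A$ of $X$ satisfy $v_1\in A$ and $p\notin A+\sn{v_3}$. Take one different from $X\cap W$. By the previous case $A+\sn{v_3}\in\cX$, and so $X\in\cX$.

(4). Let $X\in\cD$ and $v_1\notin X$. By Lemma \ref{exch}, at least four hyperplanes $A$ of $X$ satisfy $p\notin A+\sn{v_1}$. For all but at most one of them, $A+\sn{v_1}$ is non-degenerate and therefore belongs to $\cX$. Hence $X\in\cX$.
\end{proof}

\begin{prop}\label{lift}
Let $f:\Gamma\to\Gamma'$ be a homomorphism whose restriction to $\cP$ is a local embedding of $\Gamma_{k-1}(V/P)$ induced by a linear relation. Suppose that
\begin{equation}\label{sep}
f(Z)\cap f(Z')\not\subset f(X)
\end{equation}
whenever $X\in\cD$ and $Z,Z'\in\cP$ are distinct subspaces of $X+P$. Then $f$ is induced by a linear relation.
\end{prop}

\begin{proof}
Let $\pi:R\to V_\K/P_\K$ and $\rho:R\to V'$ induce the restriction. Then $\dim R=k'+n-k$. For $U\supset P$ put $R_U=\pi^{-1}(U_\K/P_\K)$.

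(1). Let $Y\supset P$ be $(k+1)$-dimensional. Then $\dim R_Y=k'+1$, and $\rho(R_Y)$ contains the distinct images of the elements of $\cP$ lying in $Y$. So $\rho$ is injective on $R_Y$.

If distinct such subspaces $Y,Y'$ contain $Z\in\cP$, then
\begin{equation}\label{tops}
\rho(R_Y)\cap\rho(R_{Y'})=f(Z).
\end{equation}
Indeed, since $k\ge3$, there are elements of $\cP$ in $Y$ and in $Y'$ meeting $Z$ in distinct hyperplanes. They are at distance $2$, so their images do not lie in a common top. Hence $\rho(R_Y)\ne\rho(R_{Y'})$.

(2). Let $X\in\cD$. By (C3) and \eqref{sep}, $f(X)=\rho(R^X)$ for a unique hyperplane $R^X$ of $R_{X+P}$. For a hyperplane $A$ of $X$ put
$$R^A=R^X\cap R_{A+P}.$$
This is a hyperplane of $R^X$, because $f(X)\ne f(A+P)$. By \eqref{sep}, distinct hyperplanes of $X$ give distinct subspaces $R^A$.

The subspace $R^A$ does not depend on the choice of $X\in\cD$ containing $A$. Let $X'$ be another choice. If $X+P\ne X'+P$, then \eqref{tops} gives $f(X)\cap f(X')\subset f(A+P)$, so
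$$f(X)\cap f(A+P)=f(X)\cap f(X')=f(X')\cap f(A+P).$$
The claim follows, as $\rho$ is injective on $R_{A+P}$. If $X+P=X'+P$, then $X,X',A+P$ are three elements of $\cS^c(A)$. By Lemma \ref{star}(3) there is a further element outside $X+P$, and we compare both $X$ and $X'$ with it.

(3). The natural map $X_\K\to(X+P)_\K/P_\K$ is bijective. So $\pi$ has a unique lift $\pi_X:R^X\to X_\K$. We have $\pi_X^{-1}(A_\K)=R^A$, and the restriction of $\pi_X$ to $R^A$ depends only on $A$. Let $G_X\subset R\oplus V_\K$ be the graph of $\pi_X$, let $G_A$ be the graph of this restriction, and put
$$G=\sum_{X\in\cD}G_X.$$
For distinct hyperplanes $A,A'$ of $X$ we have $G_X=G_A+G_{A'}$. Take $X_0,\dots,X_{n-k}$ from Lemma \ref{gen}. The set of all $X$ with $G_X\subset\sum_iG_{X_i}$ is closed, so $G=\sum_iG_{X_i}$. Every $G_{X_i}$ contains $G_{A_0}$ as a hyperplane. Therefore
$$\dim G\le k'+n-k.$$

(4). Define $\tilde\pi(r,x)=x$ and $\tilde\rho(r,x)=\rho(r)$ on $G$, and let $N=\tilde\pi(G)$. Since $\pi_X(R^X)\not\subset A_\K$, we have $N+X_\K=N+A_\K$ for every hyperplane $A$ of $X\in\cD$. So the set of all $X\in\cD$ with $N+X_\K=N+(A_0)_\K$ is closed and contains the $X_i$. As the $X_i$ span $V$, we obtain $N+X_\K=V_\K$ for all $X\in\cD$.

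Consequently $\tilde\pi^{-1}(X_\K)$ has dimension $\dim G-(n-k)\le k'$. It contains the $k'$-dimensional subspace $G_X$, so it equals $G_X$, and $\dim G=k'+n-k$. Thus $(G,\tilde\pi,\tilde\rho)$ satisfies \eqref{rel} for all $X\in\cD$.

(5). Every $(r,x)\in G$ satisfies $\pi(r)=x+P_\K$. So, if the projection $G\to R$ is not injective, then $(0,p)\in G$. In this case, for every $X\in\cD$,
$$\tilde\pi^{-1}((X+P)_\K)=G_X\oplus\sn{(0,p)},$$
as both sides have dimension $k'+1$. Applying $\tilde\rho$, we see that $f(X)$ depends only on $X+P$. But if $X_0=A_0+\sn z$, then $A_0+\sn{z+p}$ is a neighbour of $X_0$ in $\cD$ having the same sum with $P$. This is a contradiction.

So $G\to R$ is injective, and it is bijective by dimension. For $Z\in\cP$ it maps $\tilde\pi^{-1}(Z_\K)$ onto $R_Z$. This subspace has codimension $n-k$, so \eqref{rel} holds for $Z$ as well.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}. The case $k=2$}
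Let $k=2$. We call $1$- and $3$-dimensional subspaces {\it points} and {\it planes}, and write $P_i=\sn{v_i}$. Consider the following condition on a homomorphism $f$.
\begin{itemize}
\item[(H)] For every point $Q$ the set $f(\cS^c(Q))$ lies in a star. If $Q$ is non-degenerate, this star contains the image of no vertex outside $\cS^c(Q)$.
\end{itemize}
If $|\cS^c(Q)|\le2$, then $f(\cS^c(Q))$ lies in a star automatically. The linear automorphisms of $V$ preserving $\Gamma$ are transitive on the non-degenerate points, so arguments given for $P$ apply to each of them.

\begin{lemma}\label{H2}
Up to duality, every local embedding satisfies {\rm(H)}.
\end{lemma}

\begin{proof}
We may assume that the clique $f(\cP)$ lies in a star $\cS(E)$. Each $X\in\cD$ is at distance $2$ from the elements of $\cP$ not contained in $X+P$. So $f(X)\notin\cS(E)$.

Let $Q\ne P$ and $|\cS^c(Q)|\ge3$. By Lemma \ref{star}(3), there are $X,X'\in\cD$ through $Q$ with $X'\not\subset X+P$. Let $Q'\ne Q$ be a point of $X$. By (C2), the top $\cT(E+f(X))$ contains $f(X)$, $f(Q+P)$ and $f(Q'+P)$. It does not contain $f(X')$, since $X'$ and $Q'+P$ are at distance $2$. By (C1), $f(\cS^c(Q))$ lies in no top, and so it lies in a star. The first paragraph now applies to every non-degenerate point.
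\end{proof}

\begin{lemma}\label{H1}
Let $\F=\K=\F_q$ and suppose that $f$ is not a colouring. Then, up to duality, $f$ satisfies {\rm(H)} or is of type {\rm(d)}.
\end{lemma}

\begin{proof}
We may assume that $f(\cP)$ lies in a star $\cM=\cS(E)$. Call a vertex $X$ {\it outer} if $f(X)\notin\cM$. Outer vertices exist and belong to $\cD$.

For an outer $X$, let $\ell_X$ be the line formed by the neighbours of $f(X)$ in $\cM$. It has $q+1$ elements, so it consists of the images of the vertices $Q+P$ with $Q\subset X$. Since $f$ is injective on $\cP$, the equality $\ell_X=\ell_{X'}$ implies $X+P=X'+P$.

Call a point $Q\ne P$ {\it good} if $f(\cS^c(Q))$ lies in a star other than $\cM$. By (C1), all elements of $\cD$ through a good point are outer. We claim that
\begin{itemize}
\item[$(\dagger)$] if a point $Q$ of an outer vertex $X$ is not good, then at most $q$ vertices through $Q$ lie outside $X+P$, and none of them is outer.
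\end{itemize}
Indeed, $f(\cS^c(Q))$ then lies in a top. This top contains $f(X)$ and $f(Q+P)$, so it is $\cT(E+f(X))$ and meets $\cM$ in $\ell_X$. An outer $X'\supset Q$ therefore satisfies $\ell_{X'}=\ell_X$ and lies in $X+P$. The vertices through $Q$ outside $X+P$ are thus mapped injectively into $\ell_X\setminus\{f(Q+P)\}$.

(1). Suppose that $\Gamma\ne\Gamma(4,2)_2$. We show that all elements of $\cD$ are outer. Call a point {\it heavy} if it is non-degenerate or if its weight $w$ (the number of non-zero coordinates) satisfies $q^{w-2}>2$.

Through a non-degenerate point there are at least $q^2$ vertices outside any given plane. For a degenerate point the corresponding number is at least $q^{w-1}-q$, by Lemma \ref{star}(1) and because at most $q$ vertices through the point lie in the plane. By $(\dagger)$, every heavy point of an outer vertex is good.

Every vertex contains a heavy point. For $\Gamma=\Gamma_2(V)$ this is clear. Otherwise each coordinate vanishes at exactly one of the $q+1$ points of the vertex, so one of them has weight at least $n-\lfloor n/(q+1)\rfloor$. This is at least $3$ for $q\ge3$, and at least $4$ for $q=2$, $n\ge5$.

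The points $P_i$ are heavy, and $P_i+P_j\in\cD$ for $i\ne j$. For every heavy $Q\ne P$ there is $i$ with $Q+P_i\in\cD$: the subspace $Q+P$ contains at most one $P_i$, and a degenerate heavy point lies outside at least three $C_i$.

Starting from one outer vertex, we obtain in turn a good heavy point, a good point $P_i$, and then that all $P_j$ are good. Hence all heavy points other than $P$ are good, and all elements of $\cD$ are outer.

(2). Suppose that $\Gamma=\Gamma(4,2)_2$. Then $\cD$ consists of the six vertices $X_{ij}=P_i+P_j$, and the planes $X_{ij}+P$ are distinct. Regard the pairs $ij$ with $X_{ij}$ outer as the edges of a graph on $\{1,2,3,4\}$. If two edges meet at $i$, then $P_i$ is good by $(\dagger)$, and all three edges at $i$ are present. So, up to relabelling, the edge set is $\{12\}$, $\{12,34\}$, $\{12,13,14\}$, or the set of all pairs.

A non-outer neighbour of an outer vertex $X$ is mapped into $\ell_X$. For $\{12,34\}$, the adjacent vertices $X_{13},X_{14}$ would both go to the common element of $\ell_{X_{12}}$ and $\ell_{X_{34}}$. For $\{12,13,14\}$, the adjacent vertices $X_{23},X_{24}$ would both go to $f(P_1+P)$. So either $f$ is of type (d) or all elements of $\cD$ are outer.

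(3). Suppose that all elements of $\cD$ are outer. By $(\dagger)$ and Lemma \ref{star}(3), every $Q\ne P$ with $|\cS^c(Q)|\ge3$ is good. This is the first part of (H). The second part holds for $P$. It follows for any other non-degenerate point by repeating (1) with that point in place of $P$.
\end{proof}

Assume that $f$ satisfies (H). For every point $Q$ with $|\cS^c(Q)|\ge2$, define the $(k'-1)$-dimensional subspace $g(Q)$ by
$$f(\cS^c(Q))\subset\cS(g(Q)).$$
By Lemma \ref{star}(2), $g$ is defined on all points unless $\Gamma=\Gamma(n,2)_2$. For that graph it is defined on the points of weight at least $2$.

\begin{lemma}\label{pts}
\begin{enumerate}
\item[(1)] Let $T$ be a non-degenerate point and let $Q,Q'\ne T$ be points where $g$ is defined. Then $g(Q)\ne g(T)$, and $g(Q)\ne g(Q')$ if $Q+T\ne Q'+T$.
\item[(2)] All $g(Q)$ contain a common $(k'-2)$-dimensional subspace $S$.
\end{enumerate}
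\end{lemma}

\begin{proof}
(1). Some vertex contains $Q$ but not $T$. By (H), its image contains $g(Q)$ but not $g(T)$. So $g(Q)\ne g(T)$ and $g(Q)+g(T)=f(Q+T)$. The second claim follows, since $f$ is injective on $\cS^c(T)$.

(2). If $Q\subset X\in\cD$, then $g(P)\cap g(Q)$ is a hyperplane of $g(P)$ lying in $f(X)$. So it equals $g(P)\cap f(X)$. The latter subspace is therefore the same for adjacent elements of $\cD$. It remains to note that $\cD$ is connected. By Lemma \ref{exch}, every $X\in\cD$ not containing $P_1$ has at least two points $Q$ with $P\not\subset Q+P_1$, and for at least one of them $Q+P_1\in\cD$. The elements of $\cD$ through $P_1$ form a clique.
\end{proof}

Passing to $V'/S$, we may assume that $k'=2$, so that each $g(Q)$ is a point. The graph $\Gamma(n,2)_2$ is treated in Section 7. For the rest of this section $\Gamma\ne\Gamma(n,2)_2$, and either $f$ is a local embedding or $\F=\K=\F_q$.

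The non-degenerate points span $V$, so Lemma \ref{pts}(1) shows that $g$ is injective. It maps the points of every vertex $X$ into $f(X)$.

\begin{lemma}\label{lines}
The points of every degenerate $2$-dimensional subspace $L$ are mapped by $g$ into a $2$-dimensional subspace.
\end{lemma}

\begin{proof}
Here $\Gamma=\Delta_2(V)$ and $|\F|\ge3$. We first find distinct planes $Y_1,Y_2\supset L$ each containing two non-degenerate points. For a non-zero $x\in L$, let $\Omega(x)$ be the non-empty set of vectors $z$ with $z_m\notin\{0,-x_m\}$ for all $m$. For $z\in\Omega(x)$, the plane $L+\sn z$ contains the distinct non-degenerate points $\sn z$ and $\sn{z+x}$. If $x_m=0$, then $e_m$ lies in the span of $\Omega(x)$.

Suppose that all these planes coincide with one plane $Y$. Take $i$ with $L\subset C_i$, an index $j\ne i$, and a non-zero $x\in L\cap C_j$. Then $e_j\in Y\cap C_i=L$. Taking $x=e_j$ shows that $Y$ also contains all $e_m$ with $m\ne j$. This is impossible, since $n\ge4$.

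So $Y_1,Y_2$ exist. Each $Y_m$ contains a non-degenerate point $T_m$ and a vertex $X_m\not\supset T_m$. Every point of $Y_m$ lies on a vertex joining $T_m$ to a point of $X_m$. Hence $g$ maps $Y_m$ into the plane $Y_m'=g(T_m)+f(X_m)$.

If $\F=\K=\F_q$, then $Y_1'\ne Y_2'$ because $g$ is injective. If $f$ is a local embedding, take distinct points $Q_1,Q_2\subset L$. The vertices $T_1+Q_1$ and $T_2+Q_2$ are non-adjacent and have the common neighbour $T_1+T_2$, so again $Y_1'\ne Y_2'$. Thus $g$ maps $L$ into $Y_1'\cap Y_2'$, which has dimension at most $2$.
\end{proof}

The image of $g$ is not contained in a line, since $f$ is not constant. By the Fundamental Theorem of Projective Geometry, $g$ is induced by a semilinear injection $l:V\to V'/S$, and $f(X)/S$ is spanned by $l(X)$. If $\F=\K=\F_q$, this means that $f$ is standard. In general, extend $l$ to a linear map on $V_\K$. Then \eqref{rel} holds for
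$$R=\{(x,x')\in V_\K\oplus V' : l(x)=x'+S\}$$
with its two projections. This proves both theorems for $k=2$ and $\Gamma\ne\Gamma(n,2)_2$.

\section{Proof of Theorems \ref{th1} and \ref{th2}. The case $k\ge3$}
We use induction on $k$. The graph $\Gamma_{k-1}(V/P)$ induced on $\cP$ is a full Grassmann graph with $1<k-1<\dim(V/P)-1$, so the exceptional cases do not arise for it. Below, $X\in\cD$ and $Z,Z'\in\cP$ are distinct subspaces of $X+P$.

\begin{proof}[Proof of Theorem \ref{th2}]
By induction we may assume, after dualizing, that the restriction of $f$ to $\cP$ is induced by a linear relation $(R,\pi,\rho)$. We check \eqref{sep}. Choose $Z''\in\cP$ containing $Z\cap Z'$ and not contained in $X+P$. The preimage of $((Z\cap Z')/P)_\K$ under $\pi$ has dimension at least $k'-1$, and $\rho$ maps it injectively into each of $f(Z),f(Z'),f(Z'')$. So $f(Z)\cap f(Z')\subset f(Z'')$.

On the other hand, $X\cap Z''=X\cap Z\cap Z'$ has dimension $k-2$, and $Z$ is a common neighbour of $X$ and $Z''$. So $f(X)$ and $f(Z'')$ do not lie in a common star. This gives \eqref{sep}, and Proposition \ref{lift} completes the proof.
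\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The elements of $\cP$ lying in $X+P$ form a clique of $(q^k-1)/(q-1)>q+1$ neighbours of $X$. By (C2), a maximal clique containing their images also contains $f(X)$. In particular, if the restriction of $f$ to $\cP$ is a colouring, then so is $f$.

Otherwise we may assume, by induction and duality, that this restriction is standard. The images of the above neighbours then lie in the top $\cT(f(Z)+f(Z'))$, and so does $f(X)$. The line through $f(Z)$ and $f(Z')$ consists of images of neighbours of $X$, so it does not contain $f(X)$. This gives \eqref{sep}. By Proposition \ref{lift}, $f$ is induced by a linear relation $(R,\pi,\rho)$. As $\sigma$ is an automorphism of $\F_q$, we identify $V_\K$ with $V$ by a semilinear bijection.

Every vector of $V$ lies in some vertex, so $\rho$ is injective by \eqref{rel}. Suppose that $\pi(R)$ lies in a hyperplane $W$. Not all $(k-1)$-dimensional subspaces of $W$ are spanned by basis vectors $e_i$. By Lemma \ref{star}(2), one of them, $A$, lies in two vertices $X',X''$. By \eqref{rel}, neither vertex is contained in $W$. So $\pi^{-1}(X')=\pi^{-1}(A)=\pi^{-1}(X'')$ and $f(X')=f(X'')$, a contradiction.

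Hence $\pi$ is surjective, and $\rho\pi^{-1}$ is a semilinear injection of $V$ to $V'/\rho(\ker\pi)$ inducing $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) holds because maps of types (b) and (c) are injective. In part (2), only uniqueness needs an argument. By Theorem \ref{th1} applied to $\Gamma_k(V)$, every extension of $f$ is standard up to duality. For a non-degenerate $A$, the set $f(\cS^c(A))$ is not contained in a line. It lies in a star if the extension is standard, and in a top if its dual is standard. So we may assume that two given extensions are both standard.

By Lemma \ref{star}(2) and $(q,k)\ne(2,2)$, every $k$-dimensional subspace is the sum of two of its hyperplanes, each of which is the intersection of two non-degenerate codes. Semilinear injections preserve sums and intersections, so the extensions coincide.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}. The case $q=2$, $k=2$}
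Let $\Gamma=\Gamma(n,2)_2$. By Lemmas \ref{H2}, \ref{H1} and \ref{pts}, we may assume that $f$ satisfies (H) and that $k'=2$. Let $x_\alpha$ be the vector with zero set $\alpha$, and write $g(\alpha)=g(\sn{x_\alpha})$ for $|\alpha|\le n-2$.

An {\it $m$-partition} is a partition into $m$ non-empty parts. By Lemma \ref{pts}(1), $g(\alpha)\ne g(\emptyset)$ for $\alpha\ne\emptyset$, and the parts of a $3$-partition give three distinct points of its image.

A {\it move} replaces two parts of an $m$-partition by two non-empty parts with the same union. Any two $m$-partitions of a set are connected by moves, since its first $m-1$ elements can be made singletons one after another.

\begin{lemma}\label{add}
Suppose that vectors $u(\alpha)$, $1\le|\alpha|\le n-2$, satisfy $u(\alpha)+u(\beta)+u(\gamma)=0$ for every $3$-partition. Then the sum of the values of $u$ on the parts of a $4$-partition is a constant $t$, and there are vectors $y_i$ with
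$$u(\alpha)=t+\sum_{i\in\alpha}y_i,\qquad 3t+y_1+\dots+y_n=0.$$
\end{lemma}

\begin{proof}
For a $4$-partition $\{\alpha,\beta,\gamma,\delta\}$ the sum equals $u(\alpha)+u(\beta)-u(\alpha\cup\beta)$. So it is unchanged by moves and is a constant $t$. The same identity shows that $u-t$ is additive on disjoint sets whose union has at most $n-2$ elements. Put $y_i=u(\{i\})-t$. Any $3$-partition gives the last equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $t$ span $g(\emptyset)$, and let $\tau=\{\alpha,\beta,\gamma,\delta\}$ be a $4$-partition. The vertices $\{\alpha,\beta,\gamma\cup\delta\}$ and $\{\alpha\cup\beta,\gamma,\delta\}$ are non-adjacent and have the common neighbour $\{\alpha,\gamma,\beta\cup\delta\}$. So their images $g(\alpha)+g(\beta)$ and $g(\gamma)+g(\delta)$ meet trivially.

These images contain $g(\gamma\cup\delta)$ and $g(\alpha\cup\beta)$, respectively. The latter two points are therefore distinct and span the image of $\{\emptyset,\alpha\cup\beta,\gamma\cup\delta\}$, which contains $t$. Hence, for $2\le|\varepsilon|\le n-2$, there are unique non-zero vectors $w(\varepsilon)\in g(\varepsilon)$ with $w(\varepsilon)+w(\varepsilon^c)=-t$, where $\varepsilon^c$ is the complement of $\varepsilon$.

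It also follows that $t$ has a unique expression
$$t=u_\tau(\alpha)+u_\tau(\beta)+u_\tau(\gamma)+u_\tau(\delta)$$
with summands in the corresponding points, and that
\begin{equation}\label{uw}
u_\tau(\alpha)+u_\tau(\beta)+w(\gamma\cup\delta)=0
\end{equation}
for every labelling of the parts. The three points involved in \eqref{uw} are distinct. So $u_\tau(\alpha)$ is non-zero and is determined by $\alpha$ and $\beta$. It is therefore unchanged by moves on the $3$-partition $\tau\setminus\{\alpha\}$ of $\alpha^c$. Thus $u(\alpha)=u_\tau(\alpha)$ depends only on $\alpha$, for $1\le|\alpha|\le n-3$.

If $2\le|\alpha|\le n-3$, choose a $3$-partition $\{\alpha,\beta,\varepsilon\}$ with $|\beta|=1$. Then $|\varepsilon|\ge2$, and \eqref{uw} gives
$$u(\alpha)+u(\beta)+w(\varepsilon)=0=w(\alpha)+u(\beta)+u(\varepsilon).$$
Since $g(\alpha)\ne g(\varepsilon)$, we get $u(\alpha)=w(\alpha)$. Put $u(\alpha)=w(\alpha)$ for $|\alpha|=n-2$ as well.

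Every $3$-partition has a part with at least two elements. So, by \eqref{uw}, Lemma \ref{add} applies to $u$, with the same $t$. This gives the required formula for $3$-partitions. Extend $u$ to all proper subsets by $u(\alpha)=t+\sum_{i\in\alpha}y_i$. A remaining vertex can be written as $\{\emptyset,\alpha,\alpha^c\}$ with $|\alpha|\le n-2$. Its image is $\sn{t,u(\alpha)}$, which contains $u(\alpha^c)=-t-u(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Now $\K=\F_2$. Let $e$ be the non-zero vector of $g(\emptyset)$, and let $u(\alpha)$ be that of $g(\alpha)$ for $1\le|\alpha|\le n-2$. The three non-zero vectors of a $2$-dimensional space add up to zero, so Lemma \ref{add} applies. Define a linear map $l$ by $l(e_i)=y_i$. Then $l(p)=t$ and $l(x_\alpha)=u(\alpha)$. Hence
$$f(X)=l(X)\quad\text{for }X\in\cD,\qquad f(\sn{p,x_\alpha})=\sn{e,u(\alpha)}.$$

For $|\alpha|=2$, the last subspace contains $u(\alpha)+u(\alpha^c)=t$. The choices $\alpha=\{1,2\}$ and $\alpha=\{1,3\}$ give distinct subspaces through $e$. So $t=e$ or $t=0$.

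It follows that $f(Z)=\sn e+l(Z)$ for all $Z\in\cP$, and therefore $l(x)\notin\sn e$ for $x\notin P$. So the linear map $l'$ which agrees with $l$ on $H$ and sends $p$ to $e$ is injective. Let $s$ be the standard embedding of $\Gamma_2(V)$ defined by $l'$. If $t=e$, then $l=l'$ and $f$ is standard. If $t=0$, then $l(X)=l'((X+P)\cap H)$ for $X\in\cD$, and $f=sh$.
\end{proof}

Finally, we show that type (d) occurs. In $\Gamma(4,2)_2$ put
$$X_{ij}=\sn{v_i,v_j},\qquad Z_i=\sn{p,e_i},\qquad Z_{ij}=\sn{p,e_i+e_j}.$$
Then $Z_{12}=Z_{34}$, $Z_{13}=Z_{24}$ and $Z_{14}=Z_{23}$. The neighbours of $X_{ij}$ are $Z_i,Z_j,Z_{ij}$ and the four vertices $X_{im},X_{jm}$ with $m\ne i,j$. Let $f$ fix $X_{12}$ and every element of $\cP$, and put
$$f(X_{13})=f(X_{24})=Z_{12},\quad f(X_{14})=Z_2,\quad f(X_{23})=Z_1,\quad f(X_{34})=Z_{13}.$$
The list of neighbours shows that $f$ is an endomorphism. It is not injective, and it is not a colouring because $X_{12}$ and $Z_3$ are not adjacent. So $\Gamma(4,2)_2$ is not a pseudo-core.

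\begin{thebibliography}{99}

\bibitem{Chow} W.-L. Chow, {\it On the geometry of algebraic homogeneous spaces}, Ann. of Math. 50 (1949), 32--67.

\bibitem{Faure} C.-A. Faure, {\it An elementary proof of the fundamental theorem of projective geometry}, Geom. Dedicata 90 (2002), 145--151.

\bibitem{FF} C.-A. Faure, A. Fr\"olicher, {\it Morphisms of projective geometries and semilinear maps}, Geom. Dedicata 53 (1994), 237--262.

\bibitem{HLW} L.-P. Huang, B. Lv, K. Wang, {\it The endomorphisms of Grassmann graphs}, Ars Math. Contemp. 10 (2016); arXiv:1404.7578.

\bibitem{KMP} J. Kosiorek, A. Matra\'s, M. Pankov, {\it Distance preserving mappings of Grassmann graphs}, Beitr\"age Algebra Geom. 49 (2008), 233--242.

\bibitem{KP1} M. Kwiatkowski, M. Pankov, {\it On the distance between linear codes}, Finite Fields Appl. 39 (2016), 251--263.

\bibitem{KP2} M. Kwiatkowski, M. Pankov, {\it Chow's theorem for linear codes}, Finite Fields Appl. 46 (2017), 147--162.

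\bibitem{P0} M. Pankov, {\it Embeddings of Grassmann graphs}, Linear Algebra Appl. 436 (2012); arXiv:1109.5624.

\bibitem{Pbook} M. Pankov, {\it Geometry of Semilinear Embeddings. Relations to Graphs and Codes}, World Scientific, 2015.

\bibitem{P1} M. Pankov, {\it The graphs of non-degenerate linear codes}, J. Combin. Theory Ser. A 195 (2023); arXiv:2203.06625.

\bibitem{P2} M. Pankov, {\it On the graph of non-degenerate linear $[n,2]_2$ codes}, Finite Fields Appl. (2023); arXiv:2301.06012.

\bibitem{P3} M. Pankov, {\it Recovering of the Grassmann graph from the subgraph of non-degenerate subspaces}, arXiv:2601.04125.

\bibitem{Semrl} P. \v Semrl, {\it The optimal version of Hua's fundamental theorem of geometry of rectangular matrices}, Mem. Amer. Math. Soc. 232 (2014), no. 1089.

\end{thebibliography}

\end{document}
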